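\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\m{\mathrm{m}}
\renewcommand{\d}{{\mathrm d}}

\begin{document}

\title{Boyd's coincidence of Mahler measures by one substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the identities of Bertin and Zudilin between the Mahler
measures of two genus~2 families of Boyd and of the elliptic family
$y^3-y+x^3-x+kxy$. It rests on Jensen's formula and one rational change of variables,
which does not depend on~$k$. Neither elliptic integrals nor regulators occur.
The same argument shows that the lower bounds on $k$ in both identities are sharp.
\end{abstract}

\subjclass[2020]{Primary 11R06; Secondary 11G30, 26B15}
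\keywords{Mahler measure, hyperelliptic curve, Jensen's formula, area-preserving map}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sintro}

The Mahler measure $\m(P)$ of a nonzero Laurent polynomial $P(x,y)$ is the mean of the
integrable function $\log|P|$ over the torus $|x|=|y|=1$. Among the families whose
measures D.~Boyd compared with elliptic $L$-values in \cite{Boy98} are
$$
P_k(x,y)=(x^2+x+1)y^2+kx(x+1)y+x(x^2+x+1)
$$
and
$$
Q_k(x,y)=(x^2+x+1)y^2+(x^4+kx^3+(2k-4)x^2+kx+1)y+x^2(x^2+x+1),
$$
both of generic genus~2. His tables suggested the following identity, which was
proved by M.\,J.~Bertin and W.~Zudilin \cite{BZ17}.

\begin{theorem}
\label{th1}
If $k\ge4$ is real, then $\m(P_k)=\m(Q_{k+2})$.
\end{theorem}

In the same paper they tied these measures to those of the elliptic family
$$
R_k(x,y)=y^3-y+x^3-x+kxy.
$$

\begin{theorem}
\label{th2}
If $k$ is real and $|k|\ge16/(3\sqrt3)$, then $\m(P_k)=\m(R_k)$.
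\end{theorem}

The proofs in \cite{BZ17} follow the method of \cite{BZ16}. Each measure is
differentiated with respect to~$k$, the resulting elliptic integrals are matched by a
chain of substitutions depending on~$k$, and the constant of integration is found by
letting $k\to\infty$. M.~Lal\'\i n and G.~Wu \cite{LW19} gave a second proof of
Theorem~\ref{th1}. It uses Bloch's formula for the elliptic regulator, a computation
with divisors on a common elliptic quotient of the two curves, and a comparison of
periods to identify the cycles. We know of no other proofs.

In this note we compare the measures directly, for each fixed~$k$. All three families
turn out to be governed by the function
\begin{equation}
H(c,t)=(3-c)t+\frac ct,\qquad 0<c<4,\quad t>0.
\label{H}
\end{equation}
Give the half-strip in \eqref{H} the area element
$\d c\,\d t/\bigl(\pi t\sqrt{c(4-c)}\bigr)$. We show that $\m(P_k)$ is the area of the
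part of the region $H<k$ below the line $t=1$, and that $\m(Q_{k+2})$ is the area of
its part below the curve $t=c/(4-c)$. For $k\ge4$ the region contains everything between
the line and the curve, and the piece gained has the same area as the piece lost.
This is Theorem~\ref{th1}. As for $R_k$, it is $k-H$ written in other variables.

Sections~\ref{sP}, \ref{sQ} and~\ref{sR} treat $P_k$, $Q_k$ and $R_k$ in turn, and
Section~\ref{sfinale} shows that the bounds $4$ and $16/(3\sqrt3)$ cannot be lowered.
We assume $k>0$ throughout; for Theorem~\ref{th2} this is no loss, because
$P_{-k}(x,y)=P_k(x,-y)$ and $R_{-k}(x,y)=-R_k(-x,-y)$. Besides calculus we use two
standard facts. One is Jensen's formula $\m(x-z)=\log^+|z|=\log\max\{1,|z|\}$. The other
is that a monomial substitution with nonzero determinant preserves the Haar measure of
the torus. The monomial substitutions below are minor variants of those in~\cite{BZ17}.

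\section{The first family}
\label{sP}

We begin with two lemmas, which will serve for the second family as well. Consider on
the whole real line the measure
$$
\d\mu(a)=\frac{\d a}{\pi\sqrt{|a(4-a)|}}.
$$
Its restriction to $(0,4)$ is the distribution of $a=2+x+x^{-1}$ when $x$ is uniformly
distributed on the unit circle.

\begin{lemma}
\label{lem:jensen}
For real $\alpha$,
$$
\int_0^4\log|a-\alpha|\,\d\mu(a)=
\begin{cases}
\pi\mu\bigl((\alpha,0)\bigr) &\text{if }\alpha<0,\\
0 &\text{if }0\le\alpha\le4,\\
\pi\mu\bigl((4,\alpha)\bigr) &\text{if }\alpha>4.
\end{cases}
$$
\end{lemma}

\begin{proof}
The integral is $\m(x^2+(2-\alpha)x+1)$, and we apply Jensen's formula. If
$0\le\alpha\le4$, both zeroes lie on the unit circle. If $\alpha=2\pm2\cosh\phi$ with
$\phi>0$, the zeroes are $\pm e^{\phi}$ and $\pm e^{-\phi}$, so the integral
equals~$\phi$. So does the right-hand side, since $a=2\pm2\cosh\psi$ turns
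$\pi\,\d\mu(a)$ into $\d\psi$.
\end{proof}

\begin{lemma}
\label{lem:sub}
The substitution
\begin{equation}
a=4-c+\frac c\lambda,\qquad b=\lambda a=c+\lambda(4-c)
\label{sub}
\end{equation}
defines diffeomorphisms
\begin{align*}
\{0<c<4,\ 0<\lambda<1\}&\to\{a>4,\ 0<b<4\},\\
\{0<c<4,\ -c/(4-c)<\lambda<0\}&\to\{a<0,\ 0<b<4\},
\end{align*}
and in both cases $\pi\,\d\mu(a)\,\d\mu(b)=\d\mu(c)\,\d\lambda/|\lambda|$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
a-4=\frac{c(1-\lambda)}\lambda,\qquad 4-b=(4-c)(1-\lambda).
\label{sub2}
\end{equation}
By \eqref{sub} and \eqref{sub2}, each domain is mapped into the stated half-strip.
Conversely, for $(a,b)$ in either half-strip the only solution of \eqref{sub} is
$$
\lambda=\frac ba<1,\qquad c=\frac{b(a-4)}{a-b}>0,\qquad 4-c=\frac{a(4-b)}{a-b}>0.
$$
Here $\lambda$ has the sign of~$a$, and $b>0$ means that $\lambda>-c/(4-c)$.
The formula for the measure follows from
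\begin{gather*}
\d a\wedge\d b=a\,\d a\wedge\d\lambda=a(1-\lambda)\,\d c\wedge\frac{\d\lambda}\lambda,
\\
a(a-4)\,b(4-b)=a^2(1-\lambda)^2\,c(4-c).
\qedhere
\end{gather*}
\end{proof}

For $0<c<4$ and $T>0$, put
$$
\ell_k(c,T)=\int_{\substack{0<t<T\\H(c,t)<k}}\frac{\d t}t.
$$
This is finite, because $H(c,t)\to+\infty$ as $t\to0$.

\begin{proposition}
\label{propP}
For $k>0$,
$$
\m(P_k)=\int_0^4\ell_k(c,1)\,\d\mu(c).
$$
\end{proposition}

\begin{proof}
With $a=2+x+x^{-1}$ and $b=2+y^2/x+x/y^2$ we have
$$
P_k(x,y)P_k(x,-y)=(x^2+x+1)^2(y^2+x)^2-k^2x^2(x+1)^2y^2=x^3y^2F(a,b),
$$
where
$$
F(a,b)=b(a-1)^2-k^2a.
$$
Fix $b\in(0,4)$. Since $F(0,b)>0>F(1,b)$, we can write $F=b(a-\alpha_0)(a-\alpha_1)$
with $0<\alpha_0<1<\alpha_1$. For $a>4$, the condition $a<\alpha_1$ is the same as $F<0$.
By Lemma~\ref{lem:jensen}, the factors $b$ and $a-\alpha_0$ contribute nothing to the
mean of $\log|F|$, and the last factor gives
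$$
2\m(P_k)=\int_0^4\!\int_0^4\log|F|\,\d\mu(a)\,\d\mu(b)
=\pi\iint_{\substack{a>4,\ 0<b<4\\F<0}}\d\mu(a)\,\d\mu(b).
$$
Now apply Lemma~\ref{lem:sub} with $\lambda=t^2$, $0<t<1$. Then $t(a-1)=H(c,t)$ is
positive and
$$
F=a\bigl(H(c,t)^2-k^2\bigr),
$$
so $F<0$ is equivalent to $H(c,t)<k$. As $\d\lambda/\lambda=2\,\d t/t$, the result follows.
\end{proof}

\begin{remark}
\label{rem1}
For $a=4\cosh^2\phi$ and $b=4\cos^2\theta$, the inverse of \eqref{sub} reads
$\lambda=(\cos\theta/\cosh\phi)^2$, $c/(4-c)=(\tanh\phi/\tan\theta)^2$. It is thus a
relative of the substitutions by which Beukers, Kolk and Calabi \cite{BKC93} and
Passare \cite{Pas08} evaluate $\zeta(2)$ as an area.
\end{remark}

\section{The second family}
\label{sQ}

This family occupies the other half-strip of Lemma~\ref{lem:sub}.

\begin{proposition}
\label{propQ}
For $k>0$,
$$
\m(Q_{k+2})=\int_0^4\ell_k\Bigl(c,\frac c{4-c}\Bigr)\,\d\mu(c).
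$$
\end{proposition}

\begin{proof}
With $a=2+x+x^{-1}$ and $b=2+y/x+x/y$ we have
$$
\frac{Q_{k+2}(x,y)}{x^2y}=(a-1)(b-2)+(a-2)^2-2+(k+2)(a-2)+2k=G(a,b),
$$
where
$$
G(a,b)=a(a+k-4)+(a-1)b.
$$
Fix $b\in(0,4)$. Since $G(0,b)=-b<0<4k+3b=G(4,b)$, we can write
$G=(a-\alpha_0)(a-\alpha_1)$ with $\alpha_1<0<\alpha_0<4$. For $a<0$, the condition
$a>\alpha_1$ is the same as $G<0$. Lemma~\ref{lem:jensen} therefore gives
$$
\m(Q_{k+2})=\int_0^4\!\int_0^4\log|G|\,\d\mu(a)\,\d\mu(b)
=\pi\iint_{\substack{a<0,\ 0<b<4\\G<0}}\d\mu(a)\,\d\mu(b).
$$
Now apply Lemma~\ref{lem:sub} with $\lambda=-t$, $0<t<c/(4-c)$. Then
$$
\frac Ga=k+(a-4)+b-\lambda=k+\frac c\lambda+(3-c)\lambda=k-H(c,t).
$$
As $a<0$, the condition $G<0$ is equivalent to $H(c,t)<k$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Fix $c\in(0,4)$ and let $T=c/(4-c)$. The function $H(c,t)$ is convex in $t>0$, and
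\begin{equation}
H(c,1)=3,\qquad H(c,T)=4-T.
\label{ends}
\end{equation}
Hence $H(c,t)<4\le k$ for all $t$ between $1$ and~$T$, so that
$\ell_k(c,T)-\ell_k(c,1)=\log T$. By Propositions \ref{propP} and~\ref{propQ},
$$
\m(Q_{k+2})-\m(P_k)=\int_0^4\log\frac c{4-c}\,\d\mu(c),
$$
which vanishes by the symmetry $c\mapsto4-c$.
\end{proof}

\section{The third family}
\label{sR}

In this section $k\ge3$. Since $4c(3-c)\le9$, the numbers
$$
u=\frac{k+\sqrt{k^2-4c(3-c)}}{2\sqrt c},\qquad
v=\frac{k-\sqrt{k^2-4c(3-c)}}{2\sqrt c}
$$
are real for $0<c<4$. They satisfy $u+v=k/\sqrt c$, $uv=3-c$ and $u\ge|v|$.

\begin{proposition}
\label{propR}
For $k\ge3$,
\begin{equation}
\m(R_k)-\m(P_k)=\int_0^4\Bigl(\log^+\frac1u+\log^+|v|\Bigr)\,\d\mu(c).
\label{diffR}
\end{equation}
\end{proposition}

\begin{proof}
We have
$$
t\bigl(H(c,t)-k\bigr)=(\sqrt c-ut)(\sqrt c-vt).
$$
At $t=1$ this equals $3-k\le0$, whence $v\le\sqrt c\le u$. For $0<t<1$, the condition
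$H(c,t)<k$ thus means $t>\sqrt c/u$, and $\ell_k(c,1)=\log(u/\sqrt c)$. The integral of
$\log c$ vanishes by Lemma~\ref{lem:jensen}, so Proposition~\ref{propP} becomes
\begin{equation}
\m(P_k)=\int_0^4\log u\,\d\mu(c).
\label{mP}
\end{equation}

Next, for $|x|=1$ put $s=x+x^{-1}$ and $c=s^2=2+x^2+x^{-2}$. Then $c$ has
distribution~$\mu$ on $(0,4)$, and for $s=\pm\sqrt c\ne0$ we get
$$
R_k(xy,y/x)=(s^3-3s)y^3+ky^2-sy=-sy(1\mp uy)(1\mp vy).
$$
Since $\m(x+x^{-1})=0$, Jensen's formula in $y$ gives
$$
\m(R_k)=\int_0^4\bigl(\log^+u+\log^+|v|\bigr)\,\d\mu(c).
$$
Subtracting \eqref{mP} we obtain \eqref{diffR}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
The integrand in \eqref{diffR} vanishes exactly when $|v|\le1\le u$. As $u\ge|v|$, this
is equivalent to
\begin{equation}
0\ge(1-u^2)(1-v^2)=(1+uv)^2-(u+v)^2=(4-c)^2-\frac{k^2}c.
\label{crit}
\end{equation}
The maximum of $c(4-c)^2$ on $(0,4)$ is $256/27$, attained at $c=4/3$. Hence
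\eqref{crit} holds for every $c\in(0,4)$ when $k\ge16/(3\sqrt3)$.
\end{proof}

\begin{remark}
\label{rem2}
This use of Jensen's formula for $R_k$, and the maximum that produces $16/(3\sqrt3)$,
come from \cite[Section~3]{BZ17}. The new ingredient is \eqref{mP}, which replaces the
transformation of elliptic integrals needed there.
\end{remark}

\section{Sharpness of the ranges and further comments}
\label{sfinale}

In \cite{BZ17} the restrictions on $k$ are explained by the appearance of incomplete
elliptic integrals, and by a numerical comparison of $\m(P_3)$ with $\m(R_3)$.
The formulas above turn these indications into strict inequalities.

\begin{proposition}
\label{sharp}
We have $\m(Q_{k+2})>\m(P_k)$ for $0<k<4$, and $\m(R_k)>\m(P_k)$ for
$3\le k<16/(3\sqrt3)$.
\end{proposition}

\begin{proof}
Inside the half-strip $0<c<4$, $t>0$, consider the sets
$$
U=\Bigl\{\frac c{4-c}<t<1\Bigr\},\qquad V=\Bigl\{1<t<\frac c{4-c}\Bigr\},
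$$
both of finite area with respect to $\d\mu(c)\,\d t/t$. By Propositions \ref{propP}
and~\ref{propQ}, the difference $\m(Q_{k+2})-\m(P_k)$ is the area of $V\cap\{H<k\}$
minus that of $U\cap\{H<k\}$. The involution $(c,t)\mapsto(4-c,1/t)$ preserves area and
interchanges $U$ and~$V$, and on $U$ we have
$$
H(4-c,1/t)=H(c,t)+t-1/t<H(c,t).
$$
The difference is therefore the area of
\begin{equation}
\{(c,t)\in U:\ H(c,t)+t-1/t<k\le H(c,t)\}.
\label{defect}
\end{equation}
Let $0<k<4$, and take a boundary point of $U$ with $0<t=c/(4-c)<\min\{1/4,\,4-k\}$.
By \eqref{ends}, at this point $H=4-t>k$ and $H+t-1/t=4-1/t<0$. Thus \eqref{defect}
contains all nearby points of $U$, and its area is positive.

For $3\le k<16/(3\sqrt3)$, inequality \eqref{crit} fails near $c=4/3$. The nonnegative
integrand in \eqref{diffR} is then positive on an interval, which gives the second claim.
\end{proof}

At $k=3$, formula \eqref{mP} reduces to
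$$
\m(P_3)=\int_0^4\log\max\{c,3-c\}\,\d\mu(c)=0.99905\dots,
$$
in agreement with the value recorded in \cite[Section~4]{BZ17}.

Unlike the regulator proof in \cite{LW19}, our argument sheds no light on the
conjectural relation of these measures to $L$-values. It may, however, apply to other
identities between measures. H.~Liu and H.~Qin \cite{LQ23} found more than a hundred of
them numerically, and it would be of interest to know how many come from a substitution
independent of the parameter.

\begin{thebibliography}{9}

\bibitem{BZ16}
\textsc{M.\,J.~Bertin} and \textsc{W.~Zudilin},
On the Mahler measure of a family of genus~2 curves,
\emph{Math. Z.} \textbf{283} (2016), 1185--1193; arXiv:1405.4396.

\bibitem{BZ17}
\textsc{M.\,J.~Bertin} and \textsc{W.~Zudilin},
On the Mahler measure of hyperelliptic families,
\emph{Ann. Math. Qu\'ebec} \textbf{41} (2017), 199--211; arXiv:1601.07583.

\bibitem{BKC93}
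\textsc{F.~Beukers}, \textsc{J.\,A.\,C.~Kolk} and \textsc{E.~Calabi},
Sums of generalized harmonic series and volumes,
\emph{Nieuw Arch. Wisk.} (4) \textbf{11} (1993), 217--224.

\bibitem{Boy98}
\textsc{D.\,W.~Boyd},
Mahler's measure and special values of $L$-functions,
\emph{Experiment. Math.} \textbf{7} (1998), 37--82.

\bibitem{LW19}
\textsc{M.~Lal\'\i n} and \textsc{G.~Wu},
Regulator proofs for Boyd's identities on genus~2 curves,
\emph{Int. J. Number Theory} \textbf{15} (2019), 945--967; arXiv:1811.05189.

\bibitem{LQ23}
\textsc{H.~Liu} and \textsc{H.~Qin},
Mahler measure of families of polynomials defining genus 2 and~3 curves,
\emph{Experiment. Math.} \textbf{32} (2023); arXiv:1910.10884.

\bibitem{Pas08}
\textsc{M.~Passare},
How to compute $\sum1/n^2$ by solving triangles,
\emph{Amer. Math. Monthly} \textbf{115} (2008), 745--752; arXiv:math/0701039.

\end{thebibliography}

\end{document}
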